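# Perfect Ideals That Are Not Glicci

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $c\ge 3$ we construct a standard graded Gorenstein domain and a homogeneous perfect prime ideal of height $c$ which is not in the Gorenstein linkage class of a complete intersection, even after completion. This answers Somasundaram's extended glicci question negatively in all heights beyond the classical range $c\le 2$. The ambient ring can be toric, or the cone over a smooth complex variety, or, for $c\ge 32$, a factorial cubic hypersurface. The obstruction is a class in the Chow group of the ambient ring, detected modulo three.

## Introduction

By the theorem of Apéry and Gaeta, in the form given by Peskine and Szpiro [10], a Cohen–Macaulay ideal of height two in a regular local ring can be linked to a complete intersection. This fails in greater height if the links are complete intersections, and one turns to the Gorenstein links of Schenzel [13]. Kleppe, Migliore, Miró-Roig, Nagel and Peterson [8] asked whether every arithmetically Cohen–Macaulay subscheme of projective space is *glicci*, that is, in the Gorenstein linkage class of a complete intersection. This holds for arithmetically Gorenstein schemes [2], and for generically Gorenstein schemes after adding a variable [9]. Somasundaram [15] recently proved it for points, curves and monomial ideals.

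The proof in height two uses only the Hilbert–Burch matrix, so it applies to perfect ideals in any Gorenstein local ring. Somasundaram showed that a singular Gorenstein ring can contain Cohen–Macaulay ideals which are not glicci. His *extended glicci question* [15, Question 1.2] asks whether every *perfect* ideal of positive height in a local or graded Gorenstein ring is glicci. We show that the answer is no in every height $c\ge 3$.

Section one attaches to a Cohen–Macaulay ideal $I\subset R$ of height $c$ a class $\gamma(R/I)$ in the Chow group $A^{c+1}(R)$. It is essentially the canonical divisor of $R/I$, viewed as a cycle on $R$. It is unchanged by Gorenstein links and vanishes for complete intersections (theorem 1.7).

Section two constructs perfect prime ideals with prescribed $\gamma$ (theorem 2.7). The input is a cycle of codimension $c+1$ which comes from a relation in the Grothendieck group. As in the work of Roberts and Srinivas [12], such a relation gives a finite free complex with small support, and mapping cones turn the complex into a perfect module. We pass from the module to an ideal by a variant of a result of Smoke [14], and then link this ideal to a prime.

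Section three finds the required cycles on products of cubic Veronese cones. For each $c\ge3$ this gives toric Gorenstein rings whose perfect primes of height $c$ fall into arbitrarily many Gorenstein linkage classes (theorem 3.5). We deduce examples on smooth arithmetically Gorenstein varieties over $\mathbb C$ (theorem 3.6) and on cubic hypersurfaces (theorem 3.8).

The obstruction vanishes in a polynomial ring, so these results do not decide the original question of [8]. Our hypersurface examples have height at least $32$, and we do not know whether there is one of height three.

Throughout, $k$ is an algebraically closed field of any characteristic, and modules are finitely generated.

## 1. The Canonical Class

In this section $R$ is a Gorenstein domain which is either local or standard graded over $k$, and $c\ge1$. In the graded case $\widehat R$ denotes the completion at the irrelevant ideal $\mathfrak m$.

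**Definition 1.1.** Two proper ideals $I,I'$ are *G-linked* if there is an ideal $J$, with $R/J$ Gorenstein, such that $I'=J:I$ and $I=J:I'$. The three ideals are then unmixed of the same height. In the graded case they are required to be homogeneous. We do not require $J$ to have finite projective dimension. An ideal is *glicci* if a chain of G-links joins it to a complete intersection.

A nonzero module is *perfect* if its projective dimension equals the codimension of its support. An ideal $I$ is perfect if $R/I$ is.

**Definition 1.2.** Let $Z^j(R)$ be the free abelian group on the primes of height $j$, and let $A^j(R)$ be its quotient by rational equivalence. Let $G^j(R)$ be the Grothendieck group of the category of modules of codimension $\ge j$. The cycle of such a module $M$ is
$$\sum_{\operatorname{ht}\mathfrak p=j}\operatorname{length}(M_{\mathfrak p})\,[\mathfrak p].$$
Its class in $A^j(R)$ is written $\operatorname{cl}_j(M)$. Gradings are ignored in these definitions.

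**Proposition 1.3.** *There is an exact sequence*
$$\bigoplus_{\operatorname{ht}\mathfrak p=c}\kappa(\mathfrak p)^*\longrightarrow G^{c+1}(R)\longrightarrow G^c(R)\longrightarrow Z^c(R)\longrightarrow 0,$$
*in which the residue of $g\in R\setminus\mathfrak p$ maps to $[R/(\mathfrak p,g)]$. Consequently $\operatorname{cl}_{c+1}$ induces a homomorphism*
$$\rho:\ker\bigl(G^c(R)\to Z^c(R)\bigr)\longrightarrow A^{c+1}(R).$$

*Proof.* The sequence is the end of Quillen's localization sequence for the filtration by codimension [11, §7.5]. The cycle of $R/(\mathfrak p,g)$ is the divisor of $g$ on $R/\mathfrak p$, so $\operatorname{cl}_{c+1}$ vanishes on the image of the first map. ∎

**Definition 1.4.** For a module $M$ of codimension $\ge c$, put
$$D[M]=\sum_i(-1)^{i-c}[\operatorname{Ext}^i_R(M,R)]\in G^c(R).$$
The sum is finite because $R$ is Gorenstein, and it is additive on short exact sequences. Local duality at the primes of height $c$ shows that $[M]$ and $D[M]$ have the same cycle. We may therefore define a homomorphism $\gamma:G^c(R)\to A^{c+1}(R)$ by
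$$\gamma(M)=\rho\bigl([M]-D[M]\bigr).$$

**Proposition 1.5.** *The homomorphism $\gamma$ has the following properties.*

1. *If $M$ has codimension $\ge c+1$, then $\gamma(M)=2\operatorname{cl}_{c+1}(M)$.*
2. *If $M$ is Cohen–Macaulay of pure codimension $c$, then $\gamma(\operatorname{Ext}^c_R(M,R))=-\gamma(M)$.*
3. *Let $J$ have height $c$. If $J$ is a complete intersection, or if $R$ is local and $R/J$ is Gorenstein, then $\gamma(R/J)=0$.*
4. *In the graded case, $\gamma$ commutes with flat pullback from $R$ to $\widehat R$.*

*Proof.* For (1), localize at a prime of height $c+1$. Only $\operatorname{Ext}^{c+1}(M,R)$ survives, and it has the same length as $M$. It enters $D[M]$ with a minus sign.

For (2), the module $M'=\operatorname{Ext}^c(M,R)$ satisfies $D[M]=[M']$ and $D[M']=[M]$. In (3) we have $\operatorname{Ext}^c(R/J,R)\cong R/J$, so $[R/J]-D[R/J]=0$. For (4), flat pullback commutes with Ext and with the formation of cycles, and it preserves rational equivalence. ∎

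**Remark 1.6.** If $R/I$ is a normal Cohen–Macaulay domain, then $-\gamma(R/I)$ is the image in $A^{c+1}(R)$ of a canonical divisor. The next theorem extends a classical observation: the intersection of two geometrically linked varieties is, up to twist, an anticanonical divisor on each of them.

**Theorem 1.7.** *Let $R$ be local and let $I$ be a Cohen–Macaulay ideal of height $c$. Every ideal $I'$ in the Gorenstein linkage class of $I$ satisfies $\gamma(R/I')=\gamma(R/I)$. In particular, $\gamma(R/I)=0$ if $I$ is glicci.*

*Proof.* G-links preserve the Cohen–Macaulay property [10, proposition 1.3], so it suffices to treat one link, say by $J$. Since $R/J$ is Gorenstein,
$$I'/J\cong\operatorname{Hom}_R(R/I,R/J)\cong\operatorname{Ext}^c_R(R/I,R).$$
Parts (2) and (3) of proposition 1.5 give
$$\gamma(R/I')=\gamma(R/J)-\gamma(I'/J)=\gamma(R/I).\qquad∎$$

Links in a graded ring $R$, or in $R_{\mathfrak m}$, extend to links in $\widehat R$. We will therefore apply the theorem to $\widehat R$, using the following lemma.

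**Lemma 1.8.** *Let $R$ be graded, and let $z\in A^j(R)$ be represented by a combination of homogeneous primes. If $z$ vanishes in $A^j(\widehat R)$, then $z=0$.*

*Proof.* The normal cone to the closed point of $\operatorname{Spec}\widehat R$ is $\operatorname{Spec}R$. Specialization to the normal cone gives a homomorphism $A^j(\widehat R)\to A^j(R)$ which sends a subvariety to the cycle of its tangent cone [3, proposition 5.2 and §20.1]. If $\mathfrak p$ is a homogeneous prime, the associated graded ring of $\widehat R/\mathfrak p\widehat R$ is $R/\mathfrak p$. Thus $\mathfrak p\widehat R$ is prime and specializes to $\mathfrak p$. The pullback of $z$ therefore specializes to $z$. ∎

## 2. Perfect Primes with Prescribed Class

In this section $c\ge3$, and $R$ is a standard graded Gorenstein domain over $k$ of dimension $\ge c+2$ whose singular locus has codimension $\ge c+2$.

**Definition 2.1.** For a standard graded domain $B$, let $G^{\rm gr}(B)$ be the Grothendieck group of all graded $B$-modules. A class $z\in A^j(B)$ is *K-trivial* if
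$$z=\operatorname{cl}_j(M)-\operatorname{cl}_j(M')$$
for graded modules $M,M'$ of codimension $\ge j$ with $[M]=[M']$ in $G^{\rm gr}(B)$. The K-trivial classes form a subgroup of $A^j(B)$.

**Lemma 2.2.** *Let $z\in A^{c+1}(R)$ be K-trivial. There is a bounded complex $P$ of graded free modules whose homology has codimension $\ge c+1$ and satisfies*
$$\sum_i(-1)^i\operatorname{cl}_{c+1}(H_i(P))=z.$$

*Proof.* This is a graded form of the extension theorem of Thomason and Trobaugh [17, 5.2.2]. We deduce it from the following case of Thomason's theorem [16, theorem 2.1]. Let $\mathcal P$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$, and suppose that every object of $\mathcal D$ is a direct summand of an object of $\mathcal P$. Then $\mathcal P$ contains every object whose class in $K_0(\mathcal D)$ is zero.

Let $W$ be the smooth locus of $\operatorname{Proj}R$ and let $\mathcal D=D^b(\operatorname{coh}W)$. Let $\mathcal P$ consist of the objects isomorphic to $\widetilde P|_W$ for some bounded complex $P$ of graded free modules.

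We first check that $\mathcal P$ is closed under cones. Write $W=\bigcup_{i=1}^sD_+(g_i)$. Let $K_m$ be the complex obtained from the Koszul complex on $g_1^m,\dots,g_s^m$ by removing the term $R$ and placing the next term in degree zero. The augmentation $K_m\to R$ is a quasi-isomorphism on $W$, and the direct limit of the duals of the $K_m$ is the Čech complex of the covering. Hence
$$\operatorname{Hom}_{\mathcal D}(\widetilde P|_W,\widetilde Q|_W)=\varinjlim_m H^0\bigl(\operatorname{Hom}_R(K_m\otimes P,Q)\bigr)_0 .$$
Every morphism between objects of $\mathcal P$ is thus represented by a graded chain map $K_m\otimes P\to Q$, and its cone lies in $\mathcal P$.

Next, any $F\in\mathcal D$ comes from a bounded complex of graded modules. Truncating a graded free resolution of that complex in a large degree $\ell$ gives a triangle
$$\widetilde P|_W\longrightarrow F\longrightarrow Z[\ell+1]\longrightarrow$$
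with $Z$ coherent. The second arrow is zero for large $\ell$, since $W$ is smooth. So $F$ is a summand of $\widetilde P|_W$.

Take $M,M'$ as in definition 2.1. Thomason's theorem gives a complex $P$ with
$$\widetilde P|_W\cong(\widetilde M\oplus\widetilde{M'}[1])|_W.$$
All homogeneous primes of height $\le c+1$ are points of $W$, so $P$ has the required properties. ∎

**Lemma 2.3.** *Every K-trivial class $z\in A^{c+1}(R)$ equals $\operatorname{cl}_{c+1}(N)$ for some graded perfect module $N$ of codimension $c+1$.*

*Proof.* We follow the method of [12, proposition 2]. Take $P$ as in lemma 2.2. Choose a homogeneous regular sequence $x=x_1,\dots,x_{c+1}$ annihilating its homology, and put $C_m=R/(x_1^m,\dots,x_{c+1}^m)$. This module has finite projective dimension. Its cycle is the divisor of $x_{c+1}^m$ on a complete intersection, so $\operatorname{cl}_{c+1}(C_m)=0$.

Let $a$ be the least index with $H_a(P)\ne0$, if there is one. Since $\mathbf R\Gamma_{(x)}P\cong P$, we have
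$$H_a(P)=\varinjlim_m H_a\bigl(\mathbf R\operatorname{Hom}_R(C_m,P)\bigr).$$
For large $m$ there is consequently a finite sum $E$ of twists of $C_m$ and a morphism $E[a]\to P$ in the graded derived category which is surjective on $H_a$.

The cone of this morphism is again represented by a bounded graded free complex, with homology supported in $V(x)$ and total class $z$. It has no homology in degrees $\le a$, and it has the homology of $P$ in degrees $>a+1$. After finitely many such steps the homology is concentrated in one degree. We obtain a graded module of finite projective dimension and class $\pm z$, which is a $C_m$-module for large $m$.

Its successive syzygies over $C_m$ have finite projective dimension over $R$, and their classes alternate between $z$ and $-z$. All sufficiently high syzygies are zero or maximal Cohen–Macaulay over $C_m$. Choose one of class $z$ and add a summand $C_m$. The resulting module is perfect by the Auslander–Buchsbaum formula. ∎

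**Remark 2.4.** We use Bertini's theorem in the following form. Let $\mathfrak a$ be a proper homogeneous ideal of height $\ge c$. Let $g_1,\dots,g_c$ be general forms in $\mathfrak a$ whose degrees exceed those of the generators of $\mathfrak a$. Then they form a regular sequence and cut out an integral subscheme of $\operatorname{Proj}R\setminus V(\mathfrak a)$.

Indeed, each of these linear systems embeds that open set in a projective space. A general hyperplane section of a quasi-projective variety of dimension $\ge2$ is integral [6, théorème 6.3], and $\operatorname{Proj}R$ has dimension $\ge c+1$.

**Lemma 2.5.** *Let $z\in A^{c+1}(R)$ be K-trivial. There is a homogeneous perfect ideal $I$ of height $c$ with $\gamma(R/I)=2z$. It can be chosen to have a single minimal prime $\mathfrak p$, and to contain $c-2$ members of a regular system of parameters of $R_{\mathfrak p}$.*

*Proof.* By lemma 2.3 there is a graded perfect module $N$ of codimension $c+1$ and class $-z$. Choose general forms $x_1,\dots,x_c$ of large degrees in $\operatorname{Ann}N$, with $\deg x_1=e$ and $\deg x_2=e+1$. The ideal $\mathfrak p=(x_1,\dots,x_c)$ is unmixed of height $c$, so none of its components lies in the support of $N$. It is therefore prime by remark 2.4.

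Put $C=R/\mathfrak p$ and take an exact sequence
$$0\to M\to E\to N\to0$$
with $E$ a graded free $C$-module. Then $M$ is maximal Cohen–Macaulay over $C$ and has finite projective dimension over $R$. Hence it is perfect of codimension $c$. Proposition 1.5 gives $\gamma(M)=-\gamma(N)=2z$.

After a twist, $M$ has generators in degrees $d_1,\dots,d_\mu\ge0$. Choose $L>\max d_i$ and put
$$w_i=x_1^{\,iL(e+1)-d_i}\,x_2^{\,(\mu-i)Le+d_i}\qquad(1\le i\le\mu).$$
Then $\deg w_i=\delta+d_i$, where $\delta=\mu Le(e+1)$. The first exponent increases strictly with $i$ and the second decreases strictly, so none of these monomials divides another. Adding high powers of $x_1$ and $x_2$, we obtain a monomial ideal $\mathfrak b\subset k[x_1,x_2]$ of finite colength which has the $w_i$ among its minimal generators.

The ring $R'=R/(x_3,\dots,x_c)$ is free over $k[x_1,x_2]$, because $x_1,x_2$ is a homogeneous regular sequence on it. Thus $R'/\mathfrak bR'$ has a finite filtration by twists of $C$. Also, $\mathfrak bR'/(x_1,x_2)\mathfrak bR'$ is a free $C$-module on the minimal generators of $\mathfrak b$.

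Sending the $w_i$ to the generators of $M$, and the other minimal generators to zero, defines a surjection $\mathfrak bR'\to M(-\delta)$. Let $I\subset R$ be the inverse image of its kernel. There is an exact sequence
$$0\to M(-\delta)\to R/I\to R'/\mathfrak bR'\to0 .$$
It shows that $R/I$ has support $V(\mathfrak p)$ and projective dimension $c$, and that $\gamma(R/I)=\gamma(M)=2z$. Finally, $I$ contains $x_3,\dots,x_c$. ∎

**Lemma 2.6.** *Let $I$ be a homogeneous perfect ideal of height $c$. Suppose that, at every minimal prime $\mathfrak q$ of $I$, the ideal $I_{\mathfrak q}$ contains $c-2$ members of a regular system of parameters. Then a chain of homogeneous complete intersection links joins $I$ to a perfect prime ideal.*

*Proof.* We apply Gaeta's procedure at the generic points. Let $\nu(I)\ge c$ be the largest of the minimal numbers of generators of the $I_{\mathfrak q}$.

Choose general forms $g_1,\dots,g_c\in I$ of large degree. At each $\mathfrak q$ they are part of a minimal generating set of $I_{\mathfrak q}$, and $g_1,\dots,g_{c-2}$ are part of a regular system of parameters. Put $I'=(g_1,\dots,g_c):I$. By remark 2.4, $I'$ has exactly one minimal prime not containing $I$, and it is reduced there. It is linked to $I$, and the mapping cone construction [10, §2] shows that it is perfect. Its other minimal primes are among the $\mathfrak q$.

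If $I_{\mathfrak q}$ has $c$ generators, then $I'_{\mathfrak q}=R_{\mathfrak q}$. Suppose that it needs $c-2+t$ generators, with $t>2$. Its image in the two-dimensional regular local ring $R_{\mathfrak q}/(g_1,\dots,g_{c-2})$ has a Hilbert–Burch matrix of size $t\times(t-1)$. Delete the two rows corresponding to $g_{c-1}$ and $g_c$. The $t-1$ maximal minors of the remaining matrix generate the image of $I'_{\mathfrak q}$. So $I'_{\mathfrak q}$ needs fewer generators than $I_{\mathfrak q}$, and it still contains $g_1,\dots,g_{c-2}$.

If $\nu(I)=c$, the unmixed ideal $I'$ has just one component, which is reduced, so $I'$ is prime. Otherwise $I'$ satisfies the hypothesis and $\nu(I')<\nu(I)$. Induction completes the proof. ∎

**Theorem 2.7.** *For every K-trivial class $z\in A^{c+1}(R)$ there is a homogeneous perfect prime ideal $I_z$ of height $c$ with $\gamma(R/I_z)=2z$. If $2z\ne0$, then $I_z\widehat R$ is not glicci. If $2z\ne2z'$, then $I_z\widehat R$ and $I_{z'}\widehat R$ lie in different Gorenstein linkage classes.*

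*Proof.* Apply lemma 2.6 to the ideal of lemma 2.5. The computation in theorem 1.7 applies unchanged to homogeneous complete intersection links, so the resulting prime has $\gamma=2z$.

K-trivial classes are represented by homogeneous primes. By lemma 1.8, the nonzero ones remain nonzero over $\widehat R$. Now use proposition 1.5(4) and theorem 1.7. ∎

## 3. Three Families of Examples

It remains to find K-trivial classes $z$ with $2z\ne0$.

**Definition 3.1.** Let $r\ge2$ and $n_0,\dots,n_r\ge3$. Let $S$ be the polynomial ring over $k$ with $r+1$ blocks of variables, of sizes $n_0,\dots,n_r$, with its natural $\mathbb Z^{r+1}$-grading. For a multigraded $S$-module $N$, put
$$N^\natural=\bigoplus_{\alpha\in3\mathbb Z^{r+1}}N_\alpha,$$
where $N_\alpha$ is placed in degree $(\alpha_0+\dots+\alpha_r)/3$. We write $B=B(n_0,\dots,n_r)$ for $S^\natural$.

The ring $B$ is the tensor product of the third Veronese subrings of the blocks. It is a standard graded normal toric domain of dimension $\sum n_i$, defined by quadrics. Its canonical module is $S(-n_0,\dots,-n_r)^\natural$, so it is Gorenstein when $3$ divides every $n_i$.

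Let $U\subset\operatorname{Spec}B$ be the product of the punctured Veronese cones. It is smooth, and its complement has codimension $\min n_i$.

**Lemma 3.2.** *Let $u_i$ be the pullback to $U$ of the hyperplane class of $\mathbb P^{n_i-1}$. Then*
$$A^*(U)=\mathbb Z[u_0,\dots,u_r]/(3u_i,\ u_i^{n_i}:0\le i\le r).$$

*Proof.* The $i$th factor of $U$ is the complement of the zero section in the line bundle $\mathcal O(-3)$ on $\mathbb P^{n_i-1}$. Passing from a smooth variety to the complement of the zero section of a line bundle divides the Chow ring by the first Chern class of that bundle [3, example 2.6.3]. Apply this $r+1$ times, starting from $\prod\mathbb P^{n_i-1}$. ∎

**Proposition 3.3.** *Let $3\le c\le n_0$ and put $v_i=u_i-u_0$. For $1\le i<j\le r$ there is a K-trivial class $z_{ij}\in A^{c+1}(B)$ with*
$$z_{ij}|_U=u_0^{\,c-3}\,(v_i^3v_j-v_iv_j^3).$$
*The modules in definition 2.1 can be taken to be Cohen–Macaulay of codimension $c+1$, or zero.*

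*Proof.* The Grothendieck group of multigraded $S$-modules is
$$\Lambda=\mathbb Z[a_0^{\pm1},\dots,a_r^{\pm1}],\qquad a^\alpha=[S(-\alpha)].$$
The exact functor $\natural$ induces an additive map $\Lambda\to G^{\rm gr}(B)$. A shift by three in any one block becomes, under $\natural$, the same shift by one in $B$. So this map kills the ideal of $\Lambda$ generated by the elements $a_i^3-a_0^3$.

That ideal contains
$$\begin{aligned}\xi&=a_j(a_j-a_0)(a_i^3-a_0^3)-a_i(a_i-a_0)(a_j^3-a_0^3)\\&=(a_i-a_0)(a_j-a_0)(a_i-a_j)(a_ia_j-a_0^2).\end{aligned}$$
Put $t_l=1-a_l$. Then
$$t_0^{\,c-3}\xi=t_0^{\,c-3}(t_0-t_i)(t_0-t_j)(t_j-t_i)\bigl((1+a_0)t_0-t_i-a_it_j\bigr).$$
Expanding gives a sum of terms $\pm a^\alpha t^m$, where $m_0+\dots+m_r=c+1$, $m_0\le c$, and $m_l\le3$ for $l>0$. In particular $m_l\le n_l$ for every $l$.

Let $N_m$ be the quotient of $S$ by $m_l$ variables from the $l$th block, for each $l$. The Koszul resolution gives $[N_m(-\alpha)]=a^\alpha t^m$. The module $N_m(-\alpha)^\natural$ is a direct summand of $N_m(-\alpha)$ over $B$. Since $S$ is finite over $B$, it is zero or Cohen–Macaulay of codimension $c+1$. On $U$ it is the pullback of a line bundle on a product of linear subspaces of codimensions $m_l$, so its cycle class there is $u^m$.

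Let $M$ be the direct sum of these modules over the terms with a plus sign, and let $M'$ be the sum over the terms with a minus sign. Then $[M]-[M']$ is the image of $t_0^{c-3}\xi$ in $G^{\rm gr}(B)$, which is zero. The restriction to $U$ of
$$z_{ij}=\operatorname{cl}_{c+1}(M)-\operatorname{cl}_{c+1}(M')$$
is
$$u_0^{\,c-3}(u_0-u_i)(u_0-u_j)(u_j-u_i)(2u_0-u_i-u_j)=u_0^{\,c-3}\,v_iv_j(v_i^2-v_j^2).\qquad∎$$

**Remark 3.4.** The element $\xi$ is a graded version of the familiar relation $u^pv=uv^p$ in the associated graded of the representation ring of $(\mathbb Z/p)^2$, a phenomenon which goes back to Atiyah [1]. We use $p=3$ because of the factor two in theorem 2.7. The relation then has degree four, which gives ideals of height three.

**Theorem 3.5.** *Let $c\ge3$ and $r\ge2$, and let $n\ge c+2$ be divisible by three. Let $R$ be the tensor product of $r+1$ copies of the third Veronese subring of $k[x_1,\dots,x_n]$. Then $R$ is a standard graded Gorenstein normal domain containing $3^{\binom r2}$ homogeneous perfect prime ideals of height $c$ whose completions lie in distinct Gorenstein linkage classes. In particular, $R$ contains such a prime which is not glicci in $R$, in $R_{\mathfrak m}$, or in $\widehat R$.*

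*Proof.* The singular locus has codimension $n\ge c+2$, so section two applies. Since $c+1<n$, lemma 3.2 identifies $A^{c+1}(U)$ with the space of forms of degree $c+1$ in $\mathbb F_3[u_0,v_1,\dots,v_r]$. The classes $z_{ij}|_U$ are linearly independent in this space. Apply theorem 2.7 to the sums $\sum\epsilon_{ij}z_{ij}$ with $\epsilon_{ij}\in\{0,1,2\}$. ∎

**Theorem 3.6.** *For every $c\ge3$ there is a smooth arithmetically Gorenstein complex projective variety of dimension $2c+2$ whose homogeneous coordinate ring contains a homogeneous perfect prime of height $c$ which is not glicci, even after completion.*

*Proof.* Take $B=B(n,n,n)$ over $\mathbb C$, with $n\ge2c+3$ divisible by three. Let $\ell$ be a sequence of $3n-2c-3$ general linear forms and put $R=B/(\ell)$. The linear section $\operatorname{Proj}R$ has dimension $2c+2$ and misses the singular locus of $\operatorname{Proj}B$. By Bertini's theorem it is smooth and connected. Thus $R$ is a Gorenstein domain with an isolated singularity, and section two applies to it.

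Let $M,M'$ be the modules defining $z_{12}$ in proposition 3.3. They are Cohen–Macaulay of dimension $3n-c-1$, so $\ell$ is a regular sequence on both. Koszul homology defines a homomorphism $G^{\rm gr}(B)\to G^{\rm gr}(R)$, and hence $[M/\ell M]=[M'/\ell M']$. We obtain a K-trivial class $z\in A^{c+1}(R)$. On $U'=\operatorname{Spec}R\setminus\{\mathfrak m\}$ it is the restriction of $z_{12}|_U$.

The space $U$ is homotopy equivalent to a product of three lens spaces $S^{2n-1}/\mu_3$. Its cohomology with $\mathbb F_3$ coefficients contains $\mathbb F_3[u_0,u_1,u_2]/(u_0^n,u_1^n,u_2^n)$. So $2z_{12}$ has nonzero image in $H^{2c+2}(U,\mathbb F_3)$.

The Lefschetz theorem for a smooth quasi-projective variety $Y$ and a general linear section $Y'$ says that the pair $(Y,Y')$ is $(\dim Y')$-connected [4, part II, §§1.1–1.2]. Apply it to $Y=U/\mathbb C^*$ and $Y'=\operatorname{Proj}R$. The pair of $\mathbb C^*$-bundles $(U,U')$ is then $(2c+2)$-connected, so restriction is injective on $H^{2c+2}$. It follows that $2z\ne0$, and theorem 2.7 applies. ∎

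To reach a hypersurface, we combine the equations of $B$ into a single equation. The next lemma shows that no cycle class is lost. Its proof is the argument underlying the localized Gysin map of Kiem and Li [7].

**Lemma 3.7.** *Let $V\subset\mathbb A^N$ be defined by nonzero polynomials $f_1,\dots,f_s$, and let $X\subset\mathbb A^N\times\mathbb A^s$ be defined by $\sum y_if_i=0$. The map $A_j(V)\to A_{j+s}(X)$ sending $\alpha$ to $\alpha\times\mathbb A^s$ is injective.*

*Proof.* Let $Y$ be the blowup of $\mathbb A^N$ along $(f_1,\dots,f_s)$, and let $\iota:E\to Y$ be the exceptional divisor. The $f_i$ define a surjection $\mathcal O_Y^s\to\mathcal O_Y(-E)$. Its kernel is a vector subbundle $K\subset Y\times\mathbb A^s$.

The map $K\to X$ is proper and is an isomorphism outside $V\times\mathbb A^s$, whose inverse image is $K|_E$. By [3, example 1.8.1] there is an exact sequence
$$A_*(K|_E)\to A_*(K)\oplus A_*(V\times\mathbb A^s)\to A_*(X)\to0 .$$
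Suppose that $\alpha\times\mathbb A^s$ vanishes on $X$. It is then the image of a class on $K|_E$ which vanishes on $K$. By homotopy invariance, that class is the pullback of some $\beta\in A_*(E)$ with $\iota_*\beta=0$.

In $E\times\mathbb A^s$, the divisor $K|_E$ is the zero scheme of a section of the pullback of $\mathcal O_Y(-E)$. Hence the class pushes forward to
$$\bigl(c_1(\mathcal O_Y(-E))\cap\beta\bigr)\times\mathbb A^s=-(\iota^*\iota_*\beta)\times\mathbb A^s=0$$
on $E\times\mathbb A^s$. Pushing on to $V\times\mathbb A^s$ gives $\alpha\times\mathbb A^s=0$ there, so $\alpha=0$. ∎

**Theorem 3.8.** *For every $c\ge32$ there is a factorial standard graded $k$-algebra, defined by a single cubic form, which contains a homogeneous perfect prime of height $c$ that is not glicci, even after completion.*

*Proof.* Let $B=B(3,4,3)$, and let $z=z_{12}\in A^4(B)$ be the class of proposition 3.3. The monomial $u_1^3u_2$ has coefficient one in $z|_U$, so $2z\ne0$ by lemma 3.2.

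The variety $\operatorname{Spec}B$ has dimension $10$ and lies in $\mathbb A^{10}\times\mathbb A^{20}\times\mathbb A^{10}$. Its three factors have codimensions $7$, $16$ and $7$. Adjoin $c-32$ further coordinates. Let $f_1,\dots,f_s$ consist of the squares of the new coordinates, together with quadrics generating the ideals of the three factors. Their reduced zero set $V\cong\operatorname{Spec}B$ has codimension $c-2$.

Let $X=\operatorname{Spec}R$ be the cubic hypersurface $\sum y_if_i=0$. It contains $V\times\mathbb A^s$ in codimension $c-3$. Its singular locus is the subset of $V\times\mathbb A^s$ on which $\sum y_i\,df_i=0$.

At a nonzero point of $V$, one of the three cones is smooth, so the $df_i$ span a space of dimension $\ge7$. The origin has codimension $10$ in $V$. Therefore the singular locus has codimension $\ge7$ in $V\times\mathbb A^s$, and codimension $\ge c+4$ in $X$. In particular $R$ is a domain satisfying the hypotheses of section two. It is factorial by Grothendieck's theorem that a complete intersection which is regular in codimension three is factorial [5, XI, corollaire 3.14].

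The ring $B[y_1,\dots,y_s]$ is a quotient of $R$. Thus $M\mapsto M\otimes_kk[y_1,\dots,y_s]$ is an exact functor from graded $B$-modules to graded $R$-modules. Applied to the modules defining $z$, it shows that $z\times\mathbb A^s\in A^{c+1}(R)$ is K-trivial. Twice this class is nonzero by lemma 3.7, and theorem 2.7 gives the required prime. ∎

## References

1. M. F. Atiyah, *Characters and cohomology of finite groups*, Publ. Math. IHÉS **9** (1961), 23–64.
2. M. Casanellas, E. Drozd and R. Hartshorne, *Gorenstein liaison and ACM sheaves*, J. reine angew. Math. **584** (2005), 149–171.
3. W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
4. M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.
5. A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux (SGA 2)*, North-Holland, 1968.
6. J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Progress in Math. **42**, Birkhäuser, 1983.
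7. Y.-H. Kiem and J. Li, *Localizing virtual cycles by cosections*, J. Amer. Math. Soc. **26** (2013), 1025–1050.
8. J. Kleppe, J. Migliore, R. M. Miró-Roig, U. Nagel and C. Peterson, *Gorenstein liaison, complete intersection liaison invariants and unobstructedness*, Mem. Amer. Math. Soc. **154** (2001), no. 732.
9. J. Migliore and U. Nagel, *Glicci ideals*, Compositio Math. **149** (2013), 1583–1591.
10. C. Peskine and L. Szpiro, *Liaison des variétés algébriques. I*, Invent. Math. **26** (1974), 271–302.
11. D. Quillen, *Higher algebraic K-theory I*, Lecture Notes in Math. **341**, Springer, 1973, 85–147.
12. P. Roberts and V. Srinivas, *Modules of finite length and finite projective dimension*, Invent. Math. **151** (2003), 1–27.
13. P. Schenzel, *Notes on liaison and duality*, J. Math. Kyoto Univ. **22** (1982), 485–498.
14. W. Smoke, *Perfect modules over Cohen–Macaulay local rings*, J. Algebra **106** (1987), 367–375.
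15. S. Somasundaram, *Gorenstein linkage of ideals and doubly layered filtrations of MCM modules*, arXiv:2611.21901 (2026).
16. R. W. Thomason, *The classification of triangulated subcategories*, Compositio Math. **105** (1997), 1–27.
17. R. W. Thomason and T. Trobaugh, *Higher algebraic K-theory of schemes and of derived categories*, The Grothendieck Festschrift III, Birkhäuser, 1990, 247–435.
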